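\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.05in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\T}{\mathcal T}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\NF}{\operatorname{NF}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{question*}{Main question}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
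\numberwithin{equation}{subsection}

\begin{document}

\title{\bf Regular rings with non-free projective modules in prescribed ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose $m$ is a positive integer. In 1977, Swan constructed, for $m\equiv 2 \pmod 4$, a noetherian ring of dimension $m$ that has non-free projective modules in rank $m$ and in no other rank. We settle the remaining cases: such a ring exists if and only if $m$ is even, and it can then be chosen regular and factorial.

More generally, we realize a set $S$ of integers $\geq 2$ as the set of ranks of the non-free projective modules over a regular noetherian domain of dimension $\sup S$, provided that $S$ avoids two divisibility conditions involving the complex James numbers. We also show that the lengths of the non-completable unimodular rows over such a domain can form any set of integers $\geq 3$.
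\end{abstract}

\section*{Introduction}

Suppose $Y$ is a finite complex. Knowing that all vector bundles of one rank on $Y$ are trivial says rather little about the other ranks. For example, a complex vector bundle on $S^5$ is trivial unless its rank is $2$, and in rank $2$ there is a non-trivial one. Some implications do hold, and they come from vector fields on spheres. A bundle of odd rank that becomes trivial after adding a trivial line has a nowhere vanishing section, so triviality in two consecutive even ranks forces triviality in the rank between them.

The same question can be asked for projective modules. Throughout, rings are commutative and projective modules are finitely generated of constant rank. For a ring $R$, set
\[
\NF(R)=\{\,n\geq 1 : \text{some projective $R$-module of rank $n$ is not free}\,\}.
\]
If $1\in\NF(R)$, then $\NF(R)$ contains every positive integer. The argument with vector fields also has an algebraic form, which shows that $\NF(R)$ has no isolated odd element (Proposition~\ref{prop:elementary}). In the other direction, Swan developed the comparison between vector bundles and projective modules of \cite{Swan62} into a source of noetherian examples, and obtained the following result \cite{Swan77}.

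\begin{thm*}[Swan]
If $m\equiv 2\pmod 4$, there is a noetherian ring $R$ of dimension $m$ with $\NF(R)=\{m\}$.
\end{thm*}

The dimension here is the least possible, by the cancellation theorem of Bass \cite{Bass64}. The theorem leaves out the multiples of $4$, where the Euler class of a real bundle of rank $m$ shares its degree with a Pontryagin class. We know of no example in the literature for these values of $m$. For $m=4$, the real vector bundles on a complex of dimension $4$ cannot behave in the required way (Remark~\ref{rem:four}). We are thus led to the following question.

\begin{question*}
For which $m$ is there a noetherian ring $R$ of dimension $m$ with $\NF(R)=\{m\}$? Which other sets have the form $\NF(R)$?
\end{question*}

Our first result answers the first part completely.

\begin{thmintro}[See Corollary~\ref{cor:swan}]
For every even $m\geq 2$, there is a regular noetherian factorial domain of dimension $m$ over which all projective modules of rank different from $m$ are free, while some projective module of rank $m$ is not. For odd $m$, no ring $R$ satisfies $\NF(R)=\{m\}$.
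\end{thmintro}

The second part involves the complex James numbers
\[
b_2=2,\qquad b_3=b_4=24,\qquad b_5=b_6=2880,\qquad\dots
\]
Say that a pair $(r,s)$ of positive integers \emph{bounds a run} of a set $S$ if $s-r\geq 2$, neither $r$ nor $s$ lies in $S$, and every integer strictly between them does.

\begin{thmintro}[See Theorem~\ref{thm:ranks}]
Let $S$ be a non-empty set of integers $\geq 2$. Assume that $b_{s-r}$ divides neither $r$ nor $s$ whenever $(r,s)$ bounds a run of $S$. Then there is a regular noetherian factorial domain $R$ containing $\Qbar$ such that $\NF(R)=S$ and $\dim R=\sup S$.
\end{thmintro}

For $\Qbar$-algebras, the condition on $s$ is necessary, by work of Gant and Williams \cite{GW} on a problem of Raynaud \cite{Raynaud}. The condition on $r$ adds something only when $24$ divides $r$, and we do not know whether it is necessary. We therefore answer the second part of the main question for $\Qbar$-algebras, except for some sets with a run starting at an integer congruent to $1$ modulo $24$ (Corollary~\ref{cor:classification}). For unimodular rows, the corresponding question has a complete answer.

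\begin{thmintro}[See Theorem~\ref{thm:rows}]
Let $T$ be any non-empty set of integers $\geq 3$. There is a regular noetherian factorial domain of dimension $\sup T-1$ that has a non-completable unimodular row of length $N$ if and only if $N\in T$.
\end{thmintro}

The rings are built by trivializing unwanted modules generically, one after another, in the manner of Merkurjev's towers of function fields \cite{Merkurjev}. To make the limit noetherian, we also remove subvarieties of large codimension and restore affineness by Jouanolou's device \cite{Jouanolou}. When $S$ is infinite, the result has infinite dimension but only primes of finite height, as in Nagata's example \cite[Appendix, Example 1]{Nagata}.

The main point is that the modules we wish to keep never become free. All the operations preserve the equality $K_0=\Z$, so only stably trivial bundles are ever trivialized. We show that the integrality obstruction of Atiyah and Todd \cite{AT}, taken modulo products and in a suitable window of degrees, survives passage to the frame bundles of such bundles. In particular, no knowledge of the unstable homotopy groups of the unitary groups is required.

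\section{Preliminaries}

\subsection{Stably free modules and Stiefel varieties}\label{ss:stiefel}

A \emph{type} is a pair of integers $(N,n)$ with $N>n\geq 1$. An $A$-module $P$ has type $(N,n)$ if $P\oplus A^{N-n}\simeq A^N$, that is, if $P$ is the kernel of a split surjection $A^N\to A^{N-n}$. We use the same terminology for complex vector bundles. Over a noetherian ring of dimension $d$, stably free modules of rank greater than $d$ are free \cite{Bass64}.

Let $\mathrm{St}_{N,n}$ be the affine variety over $\Qbar$ of pairs of matrices $(a,b)$, of sizes $(N-n)\times N$ and $N\times(N-n)$, with $ab=1$. The kernel of $a$ is the \emph{universal module} of type $(N,n)$ \cite{Raynaud}. Every complex vector bundle of type $(N,n)$ is the pullback of the universal module along a continuous map to $\mathrm{St}_{N,n}(\C)$.

On the compact side, set $W_{N,n}=U(N)/U(n)$, allowing $n=0$. Let $\gamma$ be the bundle of rank $n$ on $W_{N,n}$ whose unitary frame bundle is $U(N)\to W_{N,n}$. A bundle on a finite complex has type $(N,n)$ if and only if it is a pullback of $\gamma$.

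We recall some standard facts, for which see \cite{James}. The ring $H^*(U(N),\Z)$ is an exterior algebra on classes $y_1,\dots,y_N$, with $y_i$ of degree $2i-1$. The classes $y_1,\dots,y_n$ restrict to the corresponding generators for $U(n)$. Pullback identifies $H^*(W_{N,n},\Z)$ with the subalgebra generated by $y_{n+1},\dots,y_N$. Finally, there are reflection maps
\[
\rho\colon \Sigma(\CP^{N-1}/\CP^{n-1})\longrightarrow W_{N,n},
\]
compatible with the projections as $n$ varies, such that $\rho^*y_i$ is the suspension of $x^{i-1}$. Here $x$ is the hyperplane class, and for $n=0$ the quotient means $\CP^{N-1}$ with a disjoint base point.

\subsection{The Chern character}

A \emph{torsion-free complex} is a finite connected CW complex $Y$ whose integral cohomology has no torsion. Write $K^*(Y)=K^0(Y)\oplus K^{-1}(Y)$ for its topological $K$-theory. By \cite[\S 2.5]{AH}, the ring homomorphism $\ch\colon K^*(Y)\to H^*(Y,\Q)$ is injective. Moreover, the non-zero component of lowest degree of $\ch\xi$, which we call the \emph{leading term} of $\xi$, is integral, and every non-zero homogeneous integral class is a leading term.

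Let $F^jK^{-1}(Y)$ be the group of classes whose Chern character vanishes in degrees less than $j$.

\begin{lem}\label{lem:generation}
Let $Y$ be a torsion-free complex. A family in $F^jK^{-1}(Y)$ generates this group as soon as its leading terms generate $H^i(Y,\Z)$ for every odd $i\geq j$.
\end{lem}

\begin{proof}
Given a non-zero class in $F^jK^{-1}(Y)$, subtract an integral combination of members of the family with the same leading term. This raises the degree of the leading term, so after finitely many steps we reach $0$.
\end{proof}

\subsection{James numbers}

For $k\geq 2$, the \emph{James number} $b_k$ is the positive integer whose prime factors are the primes $p\leq k$, with multiplicities
\[
v_p(b_k)=\max\Big\{\,j+v_p(j) : 1\leq j\leq \frac{k-1}{p-1}\Big\}.
\]
Thus $b_2=2$, the number $b_k$ is divisible by $24$ for $k\geq 3$, and $b_k$ tends to infinity with $k$. Set
\[
\ell(z)=\frac{\log(1+z)}{z}\in\Q[[z]].
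\]
We use the following arithmetic result of \cite{AT}; see also \cite{AW}.

\begin{thm}[Atiyah--Todd]\label{thm:AT}
Let $t\in\Z$. The coefficients of $1,z,\dots,z^{k-1}$ in $\ell(z)^t$ are all integers if and only if $b_k$ divides $t$.
\end{thm}

\section{Frame bundles and the integrality obstruction}\label{s:obstruction}

In this section, we fix integers $1\leq r<s$. We construct an obstruction to the triviality of a bundle of type $(s,n)$, with $r<n<s$, that persists when stably trivial bundles of rank $\leq r$ or $\geq s$ are trivialized.

\subsection{The lattice of indecomposables}

Let $\mathcal L$ be the following additive category. An object is a finite-dimensional $\Q$-vector space, graded by \emph{weights} $i$ with $r<i\leq s$, together with a subgroup, called its \emph{lattice}. The lattice need not be graded. A morphism is a linear map that preserves weights and sends lattice into lattice.

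\begin{defn}
Let $Y$ be a torsion-free complex. We write $V(Y)$ for the object of $\mathcal L$ whose part of weight $i$ is the quotient of $H^{2i-1}(Y,\Q)$ by the span of the products of two classes of positive degree. Its lattice $L(Y)$ is the image of $F^{2r+1}K^{-1}(Y)$ under the Chern character followed by the projection to $V(Y)$.
\end{defn}

This defines a contravariant, homotopy invariant functor $V$ on torsion-free complexes.

\begin{ex}\label{ex:stiefel}
Set $z=e^x-1$. For $r\leq a<s$, let $M_a$ be the space $x^a\Q[x]/(x^s)$, with $x^j$ in weight $j+1$ and with lattice generated by $z^a,\dots,z^{s-1}$.

Let $0\leq n<s$. The $K$-theory of $\CP^{s-1}/\CP^{n-1}$ shows that the value of $V$ on its suspension is $M_{\max(r,n)}$. The reflection map $\rho$ induces an isomorphism on indecomposables and a surjection on integral cohomology. By Lemma~\ref{lem:generation}, it also induces a surjection on lattices. Hence $V(W_{s,n})=M_{\max(r,n)}$. For $r<n<s$, the projection $U(s)\to W_{s,n}$ induces the inclusion $M_n\subset M_r$.
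\end{ex}

\subsection{Skeleta and frame bundles}

\begin{lem}\label{lem:skeleton}
Let $Z$ be a torsion-free complex and $Y$ its $(2s-1)$-skeleton. Then $Y$ is a torsion-free complex, and $V(Z)\to V(Y)$ has a left inverse in $\mathcal L$.
\end{lem}

\begin{proof}
Restriction is an isomorphism on cohomology in degrees less than $2s-1$. In degree $2s-1$ it is injective, and its cokernel embeds in the group of cellular $2s$-cochains of $Z$. Therefore
\[
H^{2s-1}(Y,\Z)=H^{2s-1}(Z,\Z)\oplus G
\]
with $G$ free. All products of classes of positive degree on $Y$ come from $Z$, so $V(Y)=V(Z)\oplus(G\otimes\Q)$ as graded vector spaces.

Each element of $G$ is the Chern character of a class in $K^{-1}(Y)$, since $Y$ has no cohomology in higher degrees. Lemma~\ref{lem:generation} then gives $L(Y)=L(Z)\oplus G$. The first projection is the required left inverse.
\end{proof}

Now let $Y$ be a torsion-free complex, let $(N,e)$ be a type, and let $g\colon Y\to W_{N,e}$ be a map. The frame bundle of $g^*\gamma$ is
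\[
Z=Y\times_{W_{N,e}}U(N).
\]
Write $p\colon Z\to Y$ and $q\colon Z\to U(N)$ for the projections. The space $Z$ has the homotopy type of a finite connected complex, and we tacitly replace it by one.

\begin{prop}\label{prop:frames}
The complex $Z$ is torsion-free, and the following statements hold.
\begin{enumerate}[label=(\arabic*),noitemsep,topsep=2pt]
\item If $e\leq r$ or $e\geq s$, then $p^*\colon V(Y)\to V(Z)$ has a left inverse in $\mathcal L$.
\item If $N<s$, then every morphism $V(Y)\to M_{s-1}$ in $\mathcal L$ factors through $p^*$.
\end{enumerate}
\end{prop}

\begin{proof}
The classes $q^*y_1,\dots,q^*y_e$ have square zero and restrict to exterior generators of the cohomology of the fibre $U(e)$. By the Leray--Hirsch theorem, there is an isomorphism of rings
\[
H^*(Z,\Z)\simeq H^*(Y,\Z)\otimes\Lambda(y_1,\dots,y_e).
\]
Hence $Z$ is torsion-free and, as graded vector spaces,
\begin{equation}\label{eq:space}
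V(Z)=V(Y)\oplus\bigoplus_{r<i\leq\min(e,s)}\Q\cdot q^*y_i.
\end{equation}

To compute the lattice, choose $\beta_i\in K^{-1}(U(N))$ with leading term $y_i$. Choose also classes $\xi_a$, each in $K^0(Y)$ or $K^{-1}(Y)$, whose leading terms form a basis of $H^*(Y,\Z)$, taking the class $1$ in degree $0$. The leading terms of the products
\[
p^*\xi_a\cdot\prod_{i\in I}q^*\beta_i,\qquad I\subset\{1,\dots,e\},
\]
form a basis of $H^*(Z,\Z)$. By Lemma~\ref{lem:generation}, those products whose leading term has odd degree $\geq 2r+1$ generate $F^{2r+1}K^{-1}(Z)$. A product with at least two factors different from $1$ maps to zero in $V(Z)$, because the Chern characters of these factors have no constant term. Consequently,
\begin{equation}\label{eq:lattice}
L(Z)=p^*L(Y)+\sum_{r<i\leq e}\Z\cdot q^*[\beta_i],
\end{equation}
where $[\beta_i]$ is the image of $\beta_i$ in $L(U(N))$.

If $e\leq r$, then \eqref{eq:space} and \eqref{eq:lattice} show that $p^*$ is an isomorphism in $\mathcal L$. If $e\geq s$, the space $V(U(N))$ has basis $y_{r+1},\dots,y_s$. The morphism
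\[
(p^*,q^*)\colon V(Y)\oplus V(U(N))\longrightarrow V(Z)
\]
is then bijective by \eqref{eq:space} and surjective on lattices by \eqref{eq:lattice}, so it is an isomorphism in $\mathcal L$. This proves (1).

Suppose that $N<s$. Then $V(U(N))$ vanishes in weight $s$, and $p^*$ is bijective in that weight. Since $M_{s-1}$ is concentrated in weight $s$, a morphism $V(Y)\to M_{s-1}$ extends uniquely to a graded linear map on $V(Z)$. The extension kills $q^*V(U(N))$, so it respects lattices by \eqref{eq:lattice}. This proves (2).
\end{proof}

\subsection{Non-triviality of the obstruction}

The two divisibility statements in the next proof are the classical conditions for the bottom cell and the top cell of a stunted projective space to split off; compare \cite{AT,Atiyah}.

\begin{lem}\label{lem:arithmetic}
Let $r<n<s$, and suppose that the inclusion $M_n\subset M_r$ has a left inverse in $\mathcal L$. Then either $n=r+1$ and $b_{s-r}$ divides $r$, or $n=s-1$ and $b_{s-r}$ divides $s$.
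\end{lem}

\begin{proof}
A left inverse preserves weights, so it is the map $\pi$ that deletes the monomials $x^j$ with $j<n$. We are therefore assuming that $\pi$ respects lattices.

First, the element
\[
z^{n-1}-\pi(z^{n-1})=x^{n-1}=z^{n-1}\ell(z)^{n-1}
\]
lies in the lattice of $M_r$. Thus $\ell(z)^{n-1}$ is integral modulo $z^{s-n+1}$, and Theorem~\ref{thm:AT} gives
\begin{equation}\label{eq:bottom}
b_{s-n+1}\mid n-1.
\end{equation}

Second, let $r\leq j\leq n$. Since $\pi(z^j)$ is an integral combination of $z^n,\dots,z^{s-1}$, the coefficient of $x^n$ in $z^j$ is an integer. This coefficient equals
\[
\operatorname{Res}\frac{z^j\,dx}{x^{n+1}}
=\operatorname{Res}\frac{\ell(z)^{-n-1}}{1+z}\,\frac{dz}{z^{n-j+1}},
\]
which is the coefficient of $z^{n-j}$ in $\ell(z)^{-n-1}/(1+z)$. Multiplying by $1+z$, we find that $\ell(z)^{-n-1}$ is integral modulo $z^{n-r+1}$. Hence
\begin{equation}\label{eq:top}
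b_{n-r+1}\mid n+1.
\end{equation}

If $r+1<n<s-1$, then \eqref{eq:bottom} and \eqref{eq:top} say that $24$ divides both $n-1$ and $n+1$, which is impossible. If $n=r+1$ we conclude by \eqref{eq:bottom}, and if $n=s-1$ we conclude by \eqref{eq:top}.
\end{proof}

The following definition isolates what the algebraic construction needs from topology.

\begin{defn}\label{defn:resist}
Let $\T$ be a set of types. A type $(s,n)$ \emph{resists} $\T$ if there is a non-empty class $\mathcal W$ of pairs $(Y,E)$ with the following properties.
\begin{enumerate}[label=(\roman*),noitemsep,topsep=2pt]
\item For every $(Y,E)\in\mathcal W$, the space $Y$ is a finite complex of dimension $\leq 2s-1$, and $E$ is a non-trivial bundle of type $(s,n)$ on $Y$.
\item If $(Y,E)\in\mathcal W$ and $E'$ is a bundle on $Y$ of a type belonging to $\T$, there is a map $f\colon Y'\to Y$ such that $f^*E'$ is trivial and $(Y',f^*E)\in\mathcal W$.
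\end{enumerate}
\end{defn}

\begin{prop}\label{prop:resist}
\leavevmode
\begin{enumerate}[label=(\arabic*),noitemsep,topsep=2pt]
\item Let $r<n<s$, and assume that $M_n\subset M_r$ has no left inverse in $\mathcal L$. Then $(s,n)$ resists the set of types $(N,e)$ with $e\leq r$ or $e\geq s$.
\item If $s\geq 3$, then $(s,s-1)$ resists the set of types $(N,N-1)$ with $N\neq s$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), let $\mathcal W$ consist of the pairs $(Y,w^*\gamma)$, where $Y$ is a torsion-free complex of dimension $\leq 2s-1$ and $w\colon Y\to W_{s,n}$ is a map such that
\[
w^*\colon M_n\longrightarrow V(Y)
\]
has a left inverse in $\mathcal L$. By Lemma~\ref{lem:skeleton}, the $(2s-1)$-skeleton of $W_{s,n}$ provides such a pair.

If $w^*\gamma$ were trivial, then $w$ would lift to $U(s)$. By Example~\ref{ex:stiefel}, the morphism $w^*$ would factor through the inclusion $M_n\subset M_r$, and this inclusion would have a left inverse. This proves (i).

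For (ii), write $E'=g^*\gamma$ with $g\colon Y\to W_{N,e}$. Let $Y'$ be the $(2s-1)$-skeleton of the frame bundle of $E'$, and let $f\colon Y'\to Y$ be the projection. Then $f^*E'$ is trivial. By Proposition~\ref{prop:frames}(1) and Lemma~\ref{lem:skeleton}, the morphism $(wf)^*$ has a left inverse.

For (2), take $r=1$ and $n=s-1$, and define $\mathcal W$ in the same way. The coefficient of $x^{s-1}$ in $z$ is $1/(s-1)!$, which is not an integer. Hence $M_{s-1}\subset M_1$ has no left inverse, and (i) follows as before. To obtain (ii), use Proposition~\ref{prop:frames}(1) when $N>s$ and Proposition~\ref{prop:frames}(2) when $N<s$.
\end{proof}

\section{From finite complexes to regular rings}

\subsection{Statement}

\begin{thm}\label{thm:construction}
Let $\T$ be a set of types, and let $(s_1,n_1),(s_2,n_2),\dots$ be a non-empty finite or infinite sequence of types, each of which resists $\T$. There is a regular noetherian factorial domain $R$ containing $\Qbar$ such that:
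\begin{itemize}[noitemsep,topsep=2pt]
\item $K_0(R)=\Z$ and $\dim R\leq\sup_\nu (s_\nu-1)$;
\item every $R$-module of a type belonging to $\T$ is free;
\item for each $\nu$, some $R$-module of type $(s_\nu,n_\nu)$ is not free.
\end{itemize}
\end{thm}

\subsection{Proof of Theorem~\ref{thm:construction}}

Fix an embedding $\Qbar\subset\C$. Let $A$ be a smooth $\Qbar$-algebra that is a domain, and set $X=\Spec A$. An \emph{elementary extension} of $A$ is an $A$-algebra $A'$ of one of the following three kinds.
\begin{enumerate}[label=(E\arabic*),noitemsep,topsep=2pt]
\item The coordinate ring of $X\times\mathrm{St}_{s,n}$.
\item The coordinate ring of the scheme of bases of a projective $A$-module.
\item The ring $A[t_1,\dots,t_l]/(\sum g_at_a-1)$, where $g_1,\dots,g_l\in A$ are not all zero.
\end{enumerate}

\begin{lem}\label{lem:elementary}
Let $A'$ be obtained from $A$ by finitely many elementary extensions. Then $A'$ is a domain containing $A$ and smooth over $A$, and $K_0(A)\to K_0(A')$ is surjective. For every prime $\p$ of $A$, the ideal $\p A'$ is either prime or the unit ideal.
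\end{lem}

\begin{proof}
All these properties are stable under composition, so we may consider a single extension. In case (E2), the scheme $\Spec A'$ is a non-empty open subset of a vector bundle over $X$. In cases (E1) and (E3), it is a torsor under a vector bundle, over a non-empty open subset of $X\times\mathbb A^{s(s-n)}$ and of $X$ respectively. The first assertions follow, using localization and homotopy invariance for the $K$-theory of regular schemes \cite[\S 7]{Quillen}.

In each case, the fibres of $\Spec A'\to X$ are integral or empty. By flatness, $A'/\p A'$ embeds in the coordinate ring of the fibre over $\p$, so it is a domain or zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
We construct a chain $\Qbar=A_0\subset A_1\subset\cdots$ by elementary extensions and set $R=\bigcup_jA_j$. The letter $\nu$ always denotes an index of the given sequence of types.

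\medskip\noindent\emph{Step 1: the chain.}
Call a non-zero prime $\p$ of $A_i$ \emph{negligible} if, for every $\nu\leq i$,
\[
\hgt\p\geq s_\nu\qquad\text{or}\qquad \p\cap A_{\nu-1}\neq 0.
\]
A \emph{task} over $A_i$ is either a split surjection $A_i^N\to A_i^{N-e}$ with $(N,e)\in\T$, or a negligible prime of $A_i$. The ring $A_i$ is countable and noetherian, so it has countably many tasks. We number them as soon as $A_i$ has been constructed. Fix in advance a sequence of pairs $(i(j),h(j))_{j\geq 1}$, with $i(j)<j$, that takes every value in $\Z_{\geq 0}\times\Z_{\geq 1}$.

The ring $A_j$ is obtained from $A_{j-1}$ in two moves.
\begin{enumerate}[label=(\alph*),noitemsep,topsep=2pt]
\item If the given sequence has a $j$-th term, apply (E1) with $(s,n)=(s_j,n_j)$. Write $P_j$ for the pullback of the universal module.
\item Carry out the task numbered $h(j)$ over $A_{i(j)}$, if there is one. For a split surjection, this means applying (E2) to the base change of its kernel. For a negligible prime, it means applying (E3) to a finite set of generators of that prime.
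\end{enumerate}

By Lemma~\ref{lem:elementary}, the ring $R$ is a domain, flat over each $A_j$, and $K_0(R)=\Z$. Every split surjection of free $R$-modules of finite rank is defined, together with a splitting, over some $A_i$. Hence every $R$-module of a type in $\T$ is free. Moreover, every negligible prime generates the unit ideal of $R$.

\medskip\noindent\emph{Step 2: the ring $R$ is noetherian and regular.}
Let $\q$ be a non-zero prime of $R$. Set $\p_j=\q\cap A_j$, and choose $i$ with $\p_i\neq 0$. For $j\geq i$, the prime $\p_j$ is non-zero and is not negligible. Thus there is $\nu\leq j$ with $\hgt\p_j<s_\nu$ and $\p_j\cap A_{\nu-1}=0$. The second condition forces $\nu\leq i$, so
\begin{equation}\label{eq:height}
\hgt\p_j\leq\max_{\nu\leq i}\,(s_\nu-1)\qquad\text{for all }j\geq i.
\end{equation}

The ideal $\p_jA_{j+1}$ is contained in $\p_{j+1}$, so it is prime by Lemma~\ref{lem:elementary}. By flatness, it has the same height as $\p_j$ \cite[Theorem 15.1]{Matsumura}. Hence $\hgt\p_{j+1}\geq\hgt\p_j$, with equality only if $\p_{j+1}=\p_jA_{j+1}$. It follows from \eqref{eq:height} that $\q=\p_jR$ for all large $j$. Every prime of $R$ is therefore finitely generated, and $R$ is noetherian by Cohen's theorem \cite[Theorem 3.4]{Matsumura}.

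For large $j$, the homomorphism $(A_j)_{\p_j}\to R_\q$ is flat and local, and its closed fibre is a field. So $R_\q$ is regular of dimension $\hgt\p_j$ \cite[Theorems 15.1 and 23.7]{Matsumura}. This proves that $R$ is regular, and \eqref{eq:height} gives the bound on $\dim R$. Since $K_0(R)=\Z$, the Picard group of $R$ vanishes, and $R$ is factorial.

\medskip\noindent\emph{Step 3: the modules $P_\nu$ remain non-free.}
Fix $\nu$, and let $\mathcal W$ be a class as in Definition~\ref{defn:resist} for $(s_\nu,n_\nu)$. Choose an injective homomorphism of $\Qbar$-algebras $\iota\colon A_{\nu-1}\to\C$. Let $B$ be any ring that occurs in the construction from the introduction of $P_\nu$ onwards, including the rings between moves (a) and (b). Let $F(B)$ be the set of homomorphisms $B\to\C$ extending $\iota$. It is the complex manifold attached to the smooth $\C$-algebra
\[
B_\iota=B\otimes_{A_{\nu-1},\iota}\C.
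\]
Projective $B$-modules define vector bundles on $F(B)$. We claim that there are a pair $(Y,E)\in\mathcal W$ and a continuous map
\[
\sigma\colon Y\longrightarrow F(B)\qquad\text{with}\qquad \sigma^*P_\nu\simeq E.
\]
When $P_\nu$ is introduced, we have $F(B)=\mathrm{St}_{s_\nu,n_\nu}(\C)$, and any member of $\mathcal W$ will do. Assume that the claim holds for $B$, and let $B'$ be the next elementary extension.

In case (E1), the map $F(B')\to F(B)$ has a section, so $\sigma$ lifts.

In case (E2), the ring $B'$ parametrizes the bases of a module $Q$ of a type in $\T$. Choose $f\colon Y'\to Y$ such that $f^*\sigma^*Q$ is trivial and $(Y',f^*E)\in\mathcal W$. A trivialization of $f^*\sigma^*Q$ is a lift of $\sigma f$ to $F(B')$.

In case (E3), the elements $g_1,\dots,g_l$ generate a negligible prime $\p$ of some $A_i\subset B$. Let $D\subset F(B)$ be their common zero set. If $\p$ contains a non-zero element of $A_{\nu-1}$, then $D$ is empty, because $\iota$ is injective. This is always so when $\nu>i$. In the remaining case we have $\nu\leq i$ and $\hgt\p\geq s_\nu$. The homomorphism $A_i\to B_\iota$ is flat, so by going down every prime of $B_\iota$ containing $\p$ has height at least $s_\nu$. Thus $D$ is a closed algebraic subset of real codimension at least $2s_\nu$.

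Since $\dim Y\leq 2s_\nu-1$, general position allows us to deform $\sigma$ inside $F(B)$ until it misses $D$. The formulas
\[
t_a=\frac{\overline{g_a}}{|g_1|^2+\cdots+|g_l|^2}
\]
then lift it to $F(B')$. This proves the claim.

The bundles occurring in $\mathcal W$ are non-trivial, so $P_\nu$ is not free over any $A_j$ with $j\geq\nu$. A basis over $R$ would be defined over some $A_j$. Hence $P_\nu$ is not free over $R$.
\end{proof}

\section{Rings with prescribed non-free modules}

\subsection{Ranks of projective modules}

\begin{thm}\label{thm:ranks}
Let $S$ be a non-empty set of integers $\geq 2$. Assume that $b_{s-r}$ divides neither $r$ nor $s$ whenever $(r,s)$ bounds a run of $S$. Then there is a regular noetherian factorial domain $R$ containing $\Qbar$ such that
\[
K_0(R)=\Z,\qquad \NF(R)=S,\qquad \dim R=\sup S.
\]
\end{thm}

\begin{proof}
Let $\T$ be the set of types $(N,e)$ with $e\notin S$. Given $n\in S$, let $r$ be the largest integer less than $n$ that is not in $S$. Since $1\notin S$, we have $r\geq 1$. If some integer greater than $n$ is not in $S$, let $s$ be the least one, so that $(r,s)$ bounds a run. Otherwise, choose $s\geq n+2$ so large that $b_{s-r}>r$.

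In both cases, Lemma~\ref{lem:arithmetic} shows that $M_n\subset M_r$ has no left inverse. Every $e\notin S$ satisfies $e\leq r$ or $e\geq s$, so $(s,n)$ resists $\T$ by Proposition~\ref{prop:resist}(1).

Apply Theorem~\ref{thm:construction} to the types obtained in this way as $n$ runs through $S$. Over the resulting ring $R$, every projective module is stably free, so those of rank outside $S$ are free. For each $n\in S$, there is a non-free stably free module of rank $n$. Thus $\NF(R)=S$, and $\dim R\geq\sup S$ by the theorem of Bass recalled in \S\ref{ss:stiefel}. If $S$ is finite, each chosen $s$ satisfies $s-1\in S$, which gives the reverse inequality.
\end{proof}

\begin{cor}\label{cor:swan}
Let $m\geq 1$. If $m$ is even, there is a regular noetherian factorial domain $R$ of dimension $m$ with $\NF(R)=\{m\}$. If $m$ is odd, no ring $R$ satisfies $\NF(R)=\{m\}$.
\end{cor}

\begin{proof}
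For even $m$, the only pair bounding a run of $\{m\}$ is $(m-1,m+1)$, and $b_2=2$ divides neither entry. For odd $m$, apply Proposition~\ref{prop:elementary} below.
\end{proof}

\begin{rem}\label{rem:four}
For $m=4$, the corollary has no counterpart for real vector bundles on a finite complex $Y$ of dimension $4$. Suppose that all real bundles of ranks $1$ and $3$ on $Y$ are trivial. Then $H^1(Y,\Z/2)=0$, so the map
\[
H^4(Y,\Z)=[Y,B\mathrm{Spin}(3)]\longrightarrow[Y,B\mathrm{SO}(3)]
\]
has trivial kernel, and $H^4(Y,\Z)=0$. A bundle of rank $4$ is therefore orientable with zero Euler class. It splits off a trivial line, and so it is trivial.
\end{rem}

\subsection{Lengths of unimodular rows}

A unimodular row is \emph{completable} if it is the first row of an invertible matrix, or equivalently if its kernel is free. Rows of length at most $2$ are always completable. There is no other relation between the different lengths.

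\begin{thm}\label{thm:rows}
Let $T$ be a non-empty set of integers $\geq 3$. There is a regular noetherian factorial domain $R$ containing $\Qbar$, of dimension $\sup T-1$, that has a non-completable unimodular row of length $N$ if and only if $N\in T$.
\end{thm}

\begin{proof}
The kernels of the unimodular rows of length $N\geq 2$ are exactly the modules of type $(N,N-1)$. Let $\T$ be the set of types $(N,N-1)$ with $N\notin T$. By Proposition~\ref{prop:resist}(2), the type $(s,s-1)$ resists $\T$ for each $s\in T$. Theorem~\ref{thm:construction} provides $R$, together with the upper bound on its dimension. The lower bound again follows from the theorem of Bass.
\end{proof}

\section{Positive results}

We conclude with the known cases in which freeness in some ranks implies freeness in another. They show how close Theorem~\ref{thm:ranks} is to a classification.

\subsection{Arbitrary rings}

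The following facts are classical; see \cite{Lam}.

\begin{prop}\label{prop:elementary}
Let $R$ be a ring. If $1\in\NF(R)$, then $\NF(R)$ contains every positive integer. If $n\in\NF(R)$ is odd, then $\NF(R)$ contains $n-1$ or $n+1$.
\end{prop}

\begin{proof}
If $P$ is a non-free module of rank $1$, then $P\oplus R^j$ has determinant $P$ and is not free. This proves the first assertion, and the second for $n=1$.

Let $n\geq 3$ be odd, and assume that neither $n-1$ nor $n+1$ lies in $\NF(R)$. A projective module $P$ of rank $n$ is then the kernel of a unimodular row $(a_1,\dots,a_{n+1})$. This kernel contains the unimodular vector $(-a_2,a_1,\dots,-a_{n+1},a_n)$. Hence $P\simeq Q\oplus R$ with $Q$ of rank $n-1$, and $P$ is free.
\end{proof}

\begin{cor}
A subset of $\{2,\dots,22\}$ has the form $\NF(R)$ if and only if it has no isolated odd element.
\end{cor}

\begin{proof}
Necessity is Proposition~\ref{prop:elementary}. Conversely, let $(r,s)$ bound a run of such a set. Then $1\leq r<s\leq 23$, so the hypothesis of Theorem~\ref{thm:ranks} holds if $s-r\geq 3$. If $s-r=2$, it holds because $r$ and $s$ are odd. The empty set is realized by a field.
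\end{proof}

\subsection{Algebras over $\Qbar$}

Adams and Walker \cite{AW} proved that $W_{s,s-k}\to S^{2s-1}$ has a section when $b_k$ divides $s$. We use the following algebraic counterpart \cite{GW}, which is needed only in this subsection.

\begin{thm}[Gant--Williams]\label{thm:GW}
Let $R$ be an algebra over an algebraically closed field of characteristic $0$, and let $P$ be an $R$-module with $P\oplus R\simeq R^s$. If $b_k$ divides $s$, then $P$ has a free direct summand of rank $k-1$.
\end{thm}

\begin{cor}\label{cor:classification}
Let $S$ be a set of integers $\geq 2$, and consider the following conditions.
\begin{enumerate}[label=(\arabic*),noitemsep,topsep=2pt]
\item There is a $\Qbar$-algebra $R$ with $\NF(R)=S$.
\item Whenever $(r,s)$ bounds a run of $S$, the number $b_{s-r}$ does not divide $s$.
\end{enumerate}
Then (1) implies (2). The converse holds if no pair $(r,s)$ with $24\mid r$ bounds a run of $S$.
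\end{cor}

\begin{proof}
Assume (1), and suppose that $(r,s)$ bounds a run with $b_{s-r}\mid s$. Let $P$ be projective of rank $s-1$. Then $P\oplus R$ is free, so Theorem~\ref{thm:GW} gives $P\simeq Q\oplus R^{s-r-1}$ with $Q$ of rank $r$. Hence $P$ is free, which contradicts $s-1\in S$.

For the converse we may assume that $S$ is non-empty, and we check that $b_{s-r}\nmid r$ for each pair $(r,s)$ bounding a run. If $s-r=2$, this follows from (2), since $r$ and $s$ have the same parity. If $s-r\geq 3$, it follows from $24\nmid r$. Theorem~\ref{thm:ranks} now applies.
\end{proof}

\begin{rem}
For $\Qbar$-algebras, the set $\{n,n+1\}$ thus occurs for $2\leq n\leq 24$, with the single exception of $\{22,23\}$. The first set that our results do not decide is $\{25,26\}$.
\end{rem}

\end{document}
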